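# A short proof of the Elek–Lu theorem on Bott–Samelson varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elek and Lu computed the standard Poisson structure of a Bott–Samelson variety in each of its $2^n$ affine charts, in terms of root strings and structure constants. They deduced that each chart is an iterated Poisson Ore extension defined over $\mathbb Z$. We show directly from the definition that every bracket $\{z_i,z_k\}$ is a single matrix coefficient of a product of operators on the Borel subalgebra. These operators are block triangular, and the three kinds of terms in the Elek–Lu formula come from the three blocks of the product. This proves their theorem in full, without using the theory of Poisson Lie groups.

## 1. Statements

### 1.1. Setting

Let $G$ be a connected complex semisimple Lie group. Let $T\subset B$ be a maximal torus and a Borel subgroup, with Lie algebras $\mathfrak h\subset\mathfrak b=\mathfrak h\oplus\mathfrak n$ and positive roots $\Delta_+$. Fix a nondegenerate invariant symmetric form $\langle\,,\rangle$ on $\mathfrak g$, and use it to identify $\mathfrak h$ with $\mathfrak h^*$.

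For $\beta\in\Delta_+$ put $d_\beta=\langle\beta,\beta\rangle/2\neq0$. Choose root vectors $e_{\pm\beta}$ such that $[e_\beta,e_{-\beta}]$ is the coroot $h_\beta=\beta/d_\beta$. Equivalently, $\langle e_\beta,d_\beta e_{-\beta}\rangle=1$. The standard bivector field on $G$ is
$$
\pi_{\rm st}(g)=g\Lambda-\Lambda g,\qquad \Lambda=\sum_{\beta\in\Delta_+}d_\beta\, e_{-\beta}\wedge e_\beta ,
$$
where $a\wedge b=a\otimes b-b\otimes a$.

Let $\mathbf u=(s_1,\dots,s_n)$ be any sequence of simple reflections, with simple roots $\alpha_1,\dots,\alpha_n$. Write $e_l,f_l,h_l,d_l$ for $e_{\alpha_l},e_{-\alpha_l},h_{\alpha_l},d_{\alpha_l}$. The parabolic subgroup $P_l=B\cup Bs_lB$ has Lie algebra $\mathfrak p_l=\mathbb Cf_l\oplus\mathfrak b$. The Bott–Samelson variety is
$$
Z_{\mathbf u}=P_1\times_B\cdots\times_BP_n/B .
$$
Its standard Poisson structure $\pi_n$ is the projection of $\pi_{\rm st}\times\dots\times\pi_{\rm st}$ from $P_1\times\dots\times P_n$. This construction is standard [S, LMo], and we verify it directly in the Appendix.

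Fix a subexpression $\gamma=(\gamma_1,\dots,\gamma_n)$, where $\gamma_l\in\{1,s_l\}$. Let $\dot s_l$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ under the homomorphism $SL_2\to G$ given by $(e_l,h_l,f_l)$, and let $\dot 1=1$. For $z\in\mathbb C^n$ we use the following notation.

| | $g_l\in P_l$ | $\eta_l$ | $r_l$ | $x_l\in\mathfrak b$ |
|---|---|---|---|---|
| $\gamma_l=1$ | $\exp(z_lf_l)$ | $+1$ | $-z_l^2$ | $-d_lz_lh_l$ |
| $\gamma_l=s_l$ | $\exp(z_le_l)\,\dot s_l$ | $-1$ | $1$ | $d_l(z_lh_l-2e_l)$ |

The chart $\mathcal O^\gamma\subset Z_{\mathbf u}$ is parametrized by $z\mapsto[g_1,\dots,g_n]$. Since $\operatorname{Ad}(\dot s_l^{-1})$ sends $e_l\mapsto-f_l$ and $f_l\mapsto-e_l$, in both cases
$$
g_l=\dot\gamma_l\exp(\eta_lz_lf_l). \tag{1}
$$

### 1.2. The new formula

For $x\in\mathfrak b$, decompose $\operatorname{Ad}(g_l^{-1})x\in\mathfrak p_l$ as
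$$
\operatorname{Ad}(g_l^{-1})x=\xi_l(x)\,\eta_lf_l+M_lx,\qquad M_lx\in\mathfrak b. \tag{2}
$$
This defines $\xi_l\in\mathfrak b^*$ and $M_l\in\operatorname{End}\mathfrak b$. Both are polynomial in the single variable $z_l$.

**Theorem 1.** *In every chart $\mathcal O^\gamma$ and for all $i<k$,*
$$
\{z_i,z_k\}=\xi_k\,M_{k-1}\cdots M_{i+1}\,x_i .
$$

### 1.3. The Elek–Lu theorem

We recall the notation and terminology needed to state the theorem.

**Root strings.** Write $[e_\alpha,e_\beta]=N_{\alpha,\beta}e_{\alpha+\beta}$. Let $\alpha$ be simple and let $\beta\in\Delta_+\setminus\{\alpha\}$. The $\alpha$-string $\beta-p\alpha,\dots,\beta+q\alpha$ through $\beta$ lies in $\Delta_+\setminus\{\alpha\}$. For $0\le m\le p+q$ put
$$
E_m=\prod_{a=0}^{m-1}\frac{a+1}{N_{\alpha,\beta+(a-p)\alpha}},
$$
and define
$$
c^{1,j}_{\alpha,\beta}=(-1)^j\frac{E_p}{E_{p-j}}\binom{q+j}{j}\quad(0\le j\le p),\qquad
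c^{s_\alpha,j}_{\alpha,\beta}=(-1)^p\frac{E_p}{E_{q-j}}\binom{p+j}{j}\quad(0\le j\le q).
$$
Also put $c^{1,0}_{\alpha,\alpha}=1$. Thus, for $\beta\in\Delta_+$, $\kappa\in\{1,s_\alpha\}$ and $j\ge0$, the nonzero constant $c^{\kappa,j}_{\alpha,\beta}$ is defined exactly when $\kappa\beta-j\alpha\in\Delta_+$.

**The polynomials $\phi$ and $\psi$.** Let $i<k$. To a tuple $(j_{i+1},\dots,j_{k-1})$ of nonnegative integers attach the sequence
$$
\beta_i=\alpha_i,\qquad \beta_l=\gamma_l\beta_{l-1}-j_l\alpha_l\quad(i<l<k).
$$
Let $J_{ik}$ be the set of tuples for which all $\beta_l$ are positive roots and $\beta_{k-1}=\alpha_k$. Put $\lambda_l=-\gamma_1\cdots\gamma_l\alpha_l$ and
$$
\phi_{ik}=\sum_{J_{ik}}\ \prod_{i<l<k}c^{\gamma_l,j_l}_{\alpha_l,\beta_{l-1}}z_l^{j_l},
\qquad
\psi_{ik}=-\sum_{i<l<k,\ \gamma_l=1}\frac{\langle\lambda_l,\lambda_k\rangle}{d_l}\,z_l\,\phi_{il}.
$$
Both lie in $\mathbb C[z_{i+1},\dots,z_{k-1}]$. In particular, $\phi_{i,i+1}$ is $1$ if $\alpha_i=\alpha_{i+1}$ and is $0$ otherwise.

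**Ore extensions** [O, GY, EL]. Suppose $T$ acts by Poisson automorphisms on a Poisson algebra $\mathbb C[z_1,\dots,z_n]$, with $z_l$ of weight $\lambda_l$. For $H\in\mathfrak h$, let $D_H$ be the derivation $z_l\mapsto\lambda_l(H)z_l$. The algebra is an *iterated $T$-Poisson Ore extension* if for each $i$ there are $H_i\in\mathfrak h$ with $\lambda_i(H_i)\ne0$ and a derivation $b_i$ of $\mathbb C[z_{i+1},\dots,z_n]$ such that
$$
\{z_i,F\}=z_iD_{H_i}F+b_i(F)\qquad\text{for all }F\in\mathbb C[z_{i+1},\dots,z_n]. \tag{3}
$$
It is *symmetric*, or a *symmetric Poisson CGL extension*, if in addition:

- $b_i(z_k)\in\mathbb C[z_{i+1},\dots,z_{k-1}]$ for all $i<k$;
- there are $H_k'\in\mathfrak h$ with $\lambda_k(H'_k)\neq0$ and $\lambda_i(H_k')=\lambda_k(H_i)$ for all $i<k$.

**Theorem 2 (Elek–Lu).** *The following hold for every $G$, $\mathbf u$ and $\gamma$.*

**(a)** *For $i<k$, one has $\{z_i,z_k\}=\eta_i\langle\lambda_i,\lambda_k\rangle z_iz_k+b_{ik}$, where*
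$$
b_{ik}=\begin{cases}0,&\gamma_i=1,\\ -\langle\alpha_i,\alpha_i\rangle\,(r_k\phi_{ik}+z_k\psi_{ik}),&\gamma_i=s_i.\end{cases}
$$

**(b)** *For the left action of $T$, the algebra $\mathbb C[\mathcal O^\gamma]$ is an iterated $T$-Poisson Ore extension, with $H_i=\eta_i\lambda_i$ and $b_i(z_k)=b_{ik}$. If $\gamma=\mathbf u$, it is symmetric, with $H_k'=H_k$.*

**(c)** *The polynomials $\{z_i,z_k\}$ do not depend on the choice of root vectors. If all $d_\beta$ are integers, then $\{z_i,z_k\}\in\mathbb Z[z_i,\dots,z_k]$.*

In the numbering of the arXiv version of [EL], part (a) is Theorem 4.14, and its case $\gamma=\mathbf u$ is Theorem 1.1. Part (b) is Theorem 5.12. Part (c) is Proposition 5.2 together with Theorem 5.20.

### 1.4. Previous work and what is new

The only previous proof of Theorem 2 that I know is the one in [EL], and later papers such as [LY] and [Ch] quote the result from there. Lu and Matviichuk [LMa] characterize the bracket on the single chart $\mathcal O^{\mathbf u}$ as a canonical deformation of its log-canonical term. That characterization uses Poisson cohomology, and it is a different statement from the root-string formula in all charts.

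The new contributions here are Theorem 1 and the resulting proof of Theorem 2. They remove three parts of the original argument.

1. In [EL], the bracket is reduced to vector fields by means of Poisson actions, Poisson embeddings, a lemma on $\mathbb P^1$-extensions and induction on the word (Example 2.1, Lemmas 2.2 and 3.1). We simply evaluate the definition of $\pi_n$ at $(g_1,\dots,g_n)$.
2. The vector fields are then computed one root vector at a time. Factorization identities in the group give a three-case recursion, which is solved over auxiliary sets of multi-indices (Lemmas 4.1, 4.6, 4.7 and Theorem 4.10). Working on all of $\mathfrak b$ replaces this by one linear identity with no cases, equation (6) below.
3. Independence of the root vectors takes another induction in [EL, §5.1]. It is immediate from Theorem 1.

Three elementary ingredients are common to both proofs: the value of $\pi_{\rm st}$ at $g_l$ [EL, §2.1], moving elements of $B$ across $\times_B$, and the action of $SL_2$ on a root string [C, §6.2]. We work out each of them below and assume no result of [EL]. The string constants play no part in the proof of Theorem 1. They appear afterwards, as matrix entries of the $M_l$.

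## 2. Proof of Theorem 1

Fix $z$ and write $\partial_l=\partial/\partial z_l$. For $x\in\mathfrak p_l$, define a tangent vector to $Z_{\mathbf u}$ by
$$
[x]_l=\frac{d}{dt}\Big|_{t=0}[g_1,\dots,g_l\exp(tx),g_{l+1},\dots,g_n].
$$
This is linear in $x$, and we use the same notation for the induced map on $\wedge^2\mathfrak p_l$. By (1), $[\eta_lf_l]_l=\partial_l$. Put
$$
\omega(g)=g^{-1}\pi_{\rm st}(g)=\Lambda-\operatorname{Ad}(g^{-1})\Lambda .
$$
The definition of $\pi_n$ then reads $\pi_n=\sum_l[\omega(g_l)]_l$.

**Step 1: each summand is a single wedge.** Let $\mathfrak u_l^\pm$ be the sum of the root spaces $\mathfrak g_{\pm\beta}$ with $\beta\in\Delta_+\setminus\{\alpha_l\}$. Both spaces are sums of $\alpha_l$-strings, so they are stable under the $SL_2$ attached to $\alpha_l$. They are dual under the invariant form, with dual bases $(e_\beta)$ and $(d_\beta e_{-\beta})$. Hence
$$
\Lambda-d_l\,f_l\wedge e_l\quad\text{is invariant under this }SL_2. \tag{4}
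$$
Drop the index $l$. We have $\operatorname{Ad}(\dot\gamma^{-1})(f\wedge e)=\eta\,f\wedge e$ and
$$
\operatorname{Ad}(\exp(-tf))\,e=e+th-t^2f. \tag{5}
$$
By (1), it follows that $\operatorname{Ad}(g^{-1})(f\wedge e)=f\wedge(\eta e+zh)$. So (4) gives
$$
\omega(g)=d\,f\wedge\big((1-\eta)e-zh\big)=\eta f\wedge x .
$$
Restoring the indices, we obtain $\pi_n=\sum_i\partial_i\wedge[x_i]_i$.

**Step 2: move $x_i$ to the right.** Let $x\in\mathfrak b$. Then $\exp(tx)\in B$ can be moved from the right end of one factor to the left end of the next. By (2),
$$
[x]_{l-1}=[\operatorname{Ad}(g_l^{-1})x]_l=\xi_l(x)\,\partial_l+[M_lx]_l. \tag{6}
$$
Since $M_lx\in\mathfrak b$, we can repeat this until we reach the last factor, where $[\mathfrak b]_n=0$. Thus
$$
[x]_i=\sum_{k>i}(\xi_kM_{k-1}\cdots M_{i+1}x)\,\partial_k. \tag{7}
$$
Together with Step 1, this gives
$$
\pi_n=\sum_{i<k}(\xi_kM_{k-1}\cdots M_{i+1}x_i)\,\partial_i\wedge\partial_k. \qquad\blacksquare
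$$

## 3. Proof of Theorem 2

### Part (a)

The operator $\operatorname{Ad}(g_l^{-1})$ preserves $\mathfrak u_l^+$. By (1) and (5), it acts on $H\in\mathfrak h$ and on $e_l$ by
$$
H\mapsto\gamma_lH-z_l\alpha_l(H)f_l,\qquad
e_l\mapsto\begin{cases}e_l+z_lh_l-z_l^2f_l,&\gamma_l=1,\\-f_l,&\gamma_l=s_l.\end{cases} \tag{8}
$$
Let $e_l^*\in\mathfrak n^*$ be the coefficient of $e_l$ in the basis of root vectors. Put $\delta_l=1$ if $\gamma_l=1$, and $\delta_l=0$ otherwise. With respect to $\mathfrak b=\mathfrak h\oplus\mathfrak n$, we then have
$$
M_l=\begin{pmatrix}\gamma_l&\delta_lz_l\,h_le_l^*\\0&A_l\end{pmatrix},\qquad
\xi_l=\begin{pmatrix}-z_l\,\gamma_l\alpha_l&\ \ r_le_l^*\end{pmatrix}, \tag{9}
$$
where $A_ly$ is the $\mathfrak n$-component of $\operatorname{Ad}(g_l^{-1})y$. Write $M_{(i,k)}=M_{k-1}\cdots M_{i+1}$ and $A_{(i,k)}=A_{k-1}\cdots A_{i+1}$. We take the three blocks of $M_{(i,k)}$ in turn.

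**The $\mathfrak h$-block gives the log-canonical term.** For $l<k$, the Weyl invariance of the form gives
$$
\xi_kM_{(l,k)}h_l=-z_k\,(\gamma_{l+1}\cdots\gamma_k\alpha_k)(h_l)=-\frac{\langle\lambda_l,\lambda_k\rangle}{d_l}\,z_k. \tag{10}
$$

**The $\mathfrak n$-block gives $\phi$.** We claim that the matrix of $A_l$ is
$$
A_le_\beta=\sum_{j\geq0,\ \gamma_l\beta-j\alpha_l\in\Delta_+}c^{\gamma_l,j}_{\alpha_l,\beta}\,z_l^j\,e_{\gamma_l\beta-j\alpha_l}. \tag{11}
$$
For $\beta=\alpha_l$ this follows from (8). Otherwise, drop the index $l$. The $\alpha$-string through $\beta$ spans the irreducible $SL_2$-module of highest weight $N=p+q$. By the definition of $E_m$, it has the basis
$$
v_m=\frac{(\operatorname{ad}e)^m}{m!}\,e_{\beta-p\alpha}=\frac{e_{\beta+(m-p)\alpha}}{E_m},\qquad 0\le m\le N.
$$
In the usual model of this module by binary forms, $e=X\partial_Y$, $f=Y\partial_X$ and $v_m=\binom NmX^mY^{N-m}$, while $\dot s^{-1}$ sends $(X,Y)$ to $(-Y,X)$. Therefore
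$$
\dot s^{-1}v_m=(-1)^mv_{N-m},\qquad \exp(tf)\,v_m=\sum_{j=0}^m\binom{N-m+j}{j}t^jv_{m-j}.
$$
By (1), $g^{-1}$ sends $e_\beta=E_pv_p$ to $E_p\exp(-zf)v_p$ if $\gamma=1$, and to $(-1)^pE_p\exp(zf)v_q$ if $\gamma=s$. Since $s\beta=\beta+(q-p)\alpha$, this is (11).

Multiplying the matrices (11) gives exactly the sum over $J_{ik}$:
$$
e_k^*A_{(i,k)}e_i=\phi_{ik}.
$$

**The off-diagonal block gives $\psi$.** Multiplying the triangular matrices (9), we get
$$
M_{(i,k)}e_i=A_{(i,k)}e_i+\sum_{i<l<k}\delta_lz_l\,\phi_{il}\,M_{(l,k)}h_l .
$$
Apply $\xi_k$ and use (10):
$$
\xi_kM_{(i,k)}e_i=r_k\phi_{ik}+z_k\psi_{ik}. \tag{12}
$$

Finally, $x_i=-\eta_id_iz_ih_i-(1-\eta_i)d_ie_i$. Substituting (10) and (12) into Theorem 1 proves (a).

### Part (b)

Since $\operatorname{Ad}(T)$ fixes $\Lambda$, left translation by $T$ preserves $\pi_{\rm st}$, and hence $\pi_n$. For $t\in T$ we have
$$
t\,g_l(z_l)=g_l(t^{-\gamma_l\alpha_l}z_l)\;\dot\gamma_l^{-1}t\dot\gamma_l .
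$$
Moving $t$ through all the factors shows that $z_l$ has weight $\lambda_l$.

By (a), $b_{ik}\in\mathbb C[z_{i+1},\dots,z_k]$, so $b_i(z_k)=b_{ik}$ defines a derivation of $\mathbb C[z_{i+1},\dots,z_n]$. Take $H_i=\eta_i\lambda_i$. Both sides of (3) are derivations in $F$, and by (a) they agree on the generators. Also $\lambda_i(H_i)=2\eta_id_i\neq0$.

If $\gamma=\mathbf u$, then $r_k=1$ and $\psi_{ik}=0$. Hence $b_{ik}=-2d_i\phi_{ik}\in\mathbb C[z_{i+1},\dots,z_{k-1}]$. Moreover $\lambda_i(H_k)=-\langle\lambda_i,\lambda_k\rangle=\lambda_k(H_i)$. So the extension is symmetric.

### Part (c)

Theorem 1 involves only the simple root vectors, and any two choices of these differ by $\operatorname{Ad}(t)$ for some $t\in T$. This automorphism of $\mathfrak b$ carries $x_i$, $M_l$ and $\xi_k$ for one choice to those for the other, so the matrix coefficient is unchanged.

We may therefore use a Chevalley basis [H, §25.2]. In such a basis $N_{\alpha,\beta}=\pm(p+1)$ whenever $\alpha+\beta$ is a root, where $\beta-p\alpha$ is the bottom of the $\alpha$-string through $\beta$. Thus every $E_m$ is $\pm1$, and $\phi_{ik}$ has integer coefficients. Each $\langle\lambda_l,\lambda_k\rangle/d_l$ is a Cartan integer. If all $d_\beta$ are integers, then every coefficient in (a) is an integer. $\blacksquare$

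## 4. Complements

**An example.** Let $G=SL_2$ and $\langle\alpha,\alpha\rangle=2$, and use the basis $(h,e)$ of $\mathfrak b$. For $\gamma=(s,1,1,1,s)$, Theorem 1 gives
$$
\{z_1,z_5\}=\begin{pmatrix}2z_5&1\end{pmatrix}
\begin{pmatrix}1&z_4\\0&1\end{pmatrix}
\begin{pmatrix}1&z_3\\0&1\end{pmatrix}
\begin{pmatrix}1&z_2\\0&1\end{pmatrix}
\begin{pmatrix}z_1\\-2\end{pmatrix}
=2z_1z_5-4(z_2+z_3+z_4)z_5-2 .
$$
This agrees with the value listed in [EL, §5.5].

The supplementary statements that accompany the theorem in [EL] also follow.

**Vector fields.** If $\gamma_i=s_i$, then (7) and (12) show that $b_i=-\langle\alpha_i,\alpha_i\rangle[e_i]_i$. Here $[e_i]_i$ is the vector field generated by $e_i$ on $Z_{(s_{i+1},\dots,s_n)}$, called $\sigma_i$ in [EL]. More generally, let $[x]_0$ be the vector field generated by $x\in\mathfrak b$ on $Z_{\mathbf u}$. Then (7) holds for $i=0$, and the derivation of (12) with $e_\beta$ in place of $e_i$ gives [EL, Theorem 4.10].

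**The reversed presentation.** Let $\gamma=\mathbf u$, and let $b_k'$ be the derivation of $\mathbb C[z_1,\dots,z_{k-1}]$ with $b'_k(z_i)=b_{ik}$. Then $\{F,z_k\}=z_kD_{H_k}F+b_k'(F)$ for all $F$ in that ring, because (a) gives this on the generators.

**Other fields.** If all $d_\beta$ are integers, then (c) and base change give an iterated Poisson Ore extension over any field, in the sense that (3) holds. Each $H_i$ is an integer multiple of a coroot. If the short roots have square length $2$, then $\lambda_i(H_i)\in\{\pm2,\pm4,\pm6\}$. So $\gamma=\mathbf u$ then gives a symmetric Poisson CGL extension in every characteristic other than $2$ and $3$.

## Appendix. The bivector $\pi_n$ is well defined and Poisson

This known fact is presupposed by the statement of Theorem 2. We include a proof to show that it needs no Poisson Lie theory either.

**Tangency.** Let $Q$ be $B$ or $P_l$, with Lie algebra $\mathfrak q$. Since
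$$
\omega(gg')=\omega(g')+\operatorname{Ad}(g'^{-1})\,\omega(g),
$$
the elements $g\in Q$ with $\omega(g)\in\wedge^2\mathfrak q$ form a subgroup. We have $\omega=0$ on $T$. For any simple root $\alpha$, (4) gives
$$
\omega(\exp te_{\pm\alpha})=t\,d_\alpha\,h_\alpha\wedge e_{\pm\alpha}.
$$
So this subgroup contains a generating set of $Q$. Hence $\pi_{\rm st}$ is tangent to $Q$.

**Descent.** Let $\Pi$ be the product bivector on $P_1\times\dots\times P_n$. Fix $b\in B$ and an index $l$. Let $R$ be the map that replaces $(p_l,p_{l+1})$ by $(p_lb,b^{-1}p_{l+1})$, or $p_n$ by $p_nb$ if $l=n$. From the definition of $\pi_{\rm st}$,
$$
\pi_{\rm st}(pb)-\pi_{\rm st}(p)\,b=pb\,\omega(b),\qquad
\pi_{\rm st}(b^{-1}p)-b^{-1}\pi_{\rm st}(p)=-\omega(b)\,b^{-1}p .
$$
Thus $\Pi-R_*\Pi$ is $\omega(b)$ inserted at the right end of factor $l$, minus $\omega(b)$ inserted at the left end of factor $l+1$. Since $\omega(b)\in\wedge^2\mathfrak b$, the two insertions have the same image in $Z_{\mathbf u}$. For $l=n$ there is only the first insertion, and its image is zero. The maps $R$ generate the action of $B^n$, so $\Pi$ descends to a holomorphic bivector field $\pi_n$.

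**The Jacobi identity.** The proofs of Theorems 1 and 2(a) did not use the Jacobi identity. For $\gamma=(1,\dots,1)$ they give $\{z_i,z_k\}=\langle\alpha_i,\alpha_k\rangle z_iz_k$ for $i<k$. This bracket is constant in the local coordinates $\log z_i$. So the Jacobi identity holds on a nonempty open set, and hence on all of the connected manifold $Z_{\mathbf u}$. $\blacksquare$
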